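\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*}

\newcommand{\C}{\mathbb C}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}

\begin{document}

\title{A Short Proof of the Quasicircularity of the Zakeri Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Su recently showed that, for a rotation number of bounded type, the Zakeri curve in the space of cubic Siegel polynomials is a quasicircle on which the critical angle is a quasisymmetric coordinate. We give a shorter and more elementary proof. Injectivity of the angle, for which they invoke a rigidity theorem, is obtained from the argument principle. Quasisymmetry is obtained from the two-constants theorem. The estimate is local, and it also gives a short proof of their theorem that all capture components are quasidisks.
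\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

A fixed Siegel disk of bounded type of a cubic polynomial always has a critical point on its boundary. Which of the two critical points this is depends on the parameter, and the two exchange roles along a curve discovered by Zakeri \cite{Zak99}. This paper is about the geometry of that curve.

Let $\theta$ be an irrational number with bounded continued fraction coefficients, and let $\lambda=e^{2\pi i\theta}$. For $c\in\C^*$, the polynomial
\[
 P_c(z)=\lambda z\left(1-\frac{1+c^{-1}}2z+\frac{z^2}{3c}\right)
\]
has critical points $1$ and $c$, and a Siegel disk $\Delta_c$ about $0$. The \emph{Zakeri curve}
\[
 \Gamma=\{c\in\C^*:1,c\in\partial\Delta_c\}
\]
is a Jordan curve. We denote its complementary components in $\Chat$ by $I\ni0$ and $E\ni\infty$. A \emph{capture component} is a component of the set of $c$ for which some critical orbit meets $\Delta_c$.

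Similar curves were found for quadratic rational maps by G.~Zhang \cite{Zha08}, and for cubic polynomials with a two-cycle of Siegel disks by Fu, Hu and Muzician \cite{FHM24}. Polynomials with all critical points on a Siegel boundary are also central to recent work on the Brjuno condition \cite{BCR26,DLZ26}. In the family $P_c$, Wang and F.~Yang \cite{WY23} proved that capture components are Jordan domains, and that those whose closures miss $\Gamma$ are quasidisks. Fu and Su \cite{FS26} then treated $\Gamma$ itself and the remaining components. Our purpose is to simplify the proofs of their two theorems.

Put $E^*=E\setminus\{\infty\}$ and $X=E^*\cup\Gamma$. For $c\in X$, the disk $\Delta_c$ is a Jordan domain with $1$ on its boundary. Let $h_c:\overline\D\to\overline{\Delta_c}$ be the homeomorphism, conformal in $\D$, such that
\[
 h_c(0)=0,\qquad h_c(1)=1,\qquad P_c(h_c(z))=h_c(\lambda z).
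\]
The \emph{critical angle} is the map $\alpha:\Gamma\to\T=\partial\D$ given by $\alpha(c)=h_c^{-1}(c)$.

\begin{theorem}[Fu--Su]\label{thm:main}
The Zakeri curve is a quasicircle, with a constant depending only on $\theta$. If $\hat g$ is the homeomorphic extension of any conformal isomorphism $g:\Chat\setminus\overline\D\to E$, then $\alpha\circ\hat g|_\T$ is a quasisymmetric homeomorphism of $\T$.
\end{theorem}

\begin{theorem}[Fu--Su]\label{thm:capture}
All capture components of the family $P_c$ are quasidisks.
\end{theorem}

Like Fu and Su, we start from Zakeri's topological description of $\Gamma$ and from the fact that the $\Delta_c$ are uniform quasidisks. We keep two of their ideas: to estimate a holomorphically varying cross ratio by harmonic measure, and to sew the two sides of $\Gamma$ using the symmetry $c\mapsto1/c$. Cross ratios were combined with the maximum principle in a parameter plane already in \cite{Zha08}. There are three simplifications.

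The first concerns the injectivity of $\alpha$. In \cite{FS26} it is deduced from the model of the parameter plane given by the rigidity theory of J.~Yang and R.~Zhang \cite{YZ24}, which rests on puzzles. (For uniqueness by critical angles in all degrees, see \cite{Zha12}.) We use no rigidity theorem at this step, and instead count the roots of a polynomial. The same roots are counted for another purpose in \cite[Lemma~4.5]{FS26}, by means of the theory of capture components. Here the argument principle and a comparison of local degrees, akin to \cite[Lemma~3.2]{WY23}, are enough.

The second concerns quasisymmetry. The lemma of Fu and Su \cite[Lemma~2.5]{FS26} bounds a family of nonvanishing functions from below at a variable pole, deduces a length estimate for a pushed-forward harmonic measure, and converts it into a cross-ratio criterion. We observe that a failure of quasisymmetry produces one bounded holomorphic function that is close to $0$ on an interval and close to $1$ on a nearby interval of the same length. This is impossible, for the reason familiar from Lindel\"of's theorem on asymptotic values. Since only boundedness is used, $c=\infty$ is a removable singularity, and the limit of $h_c$ there need not be studied.

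Third, our estimate applies without change on a boundary arc of a subdomain of $E$. Theorem~\ref{thm:capture} therefore follows by sewing finitely many sectors. This replaces the separation, root-scale and small-arc estimates of \cite[Section~4]{FS26}, and treats all levels and all boundary points at once.

Section~\ref{sec:estimate} contains the estimate, and Section~\ref{sec:curve} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:capture} is needed only for Theorem~\ref{thm:capture}.

\section{A criterion for quasisymmetry}\label{sec:estimate}

\subsection{Classical preliminaries}

Let $\HH$ be the upper half-plane and $\overline\HH$ its closure in $\Chat$. A continuous injective real function $\tau$ on an interval is \emph{$\rho$-quasisymmetric} if $|\tau(J_2)|\le\rho|\tau(J_1)|$ for all adjacent subintervals $J_1,J_2$ of equal length. We allow $\tau$ to be decreasing. Quasisymmetric homeomorphisms of $\R$ are closed under composition and inversion, with control of the constants. M\"obius changes of coordinates turn them into the quasisymmetric homeomorphisms of $\T$.

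The next two theorems are standard; see \cite[Chapters~I and~II]{LV73} and \cite[Chapter~3]{AIM09}. For the third, see \cite[Section~4.3]{Ran95}.

\begin{theorem}[Distortion]\label{thm:distortion}
There is a constant $C_K$ such that every $K$-quasiconformal homeomorphism $G$ of $\Chat$ fixing $0,1,\infty$ satisfies
\[
 |G(z)|\le C_K|z|^{1/K}\qquad\text{for }|z|\le1.
\]
A family of $K$-quasiconformal homeomorphisms of $\Chat$ is spherically equicontinuous if the images of three given points stay a definite distance apart.
\end{theorem}

\begin{theorem}[Extension and sewing]\label{thm:extension}\leavevmode
\begin{enumerate}
\item An increasing $\rho$-quasisymmetric homeomorphism of $\R$ extends to a $K(\rho)$-quasiconformal self-map of $\HH$. A function that is quasisymmetric near a point agrees near that point with a quasisymmetric homeomorphism of $\R$.
\item A homeomorphism between domains in $\Chat$ that is $K$-quasiconformal off finitely many lines is $K$-quasiconformal.
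\item A conformal map of $\D$ onto a $K$-quasidisk extends to a $K^2$-quasiconformal homeomorphism of $\Chat$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Two constants]\label{thm:two}
Let $F$ be holomorphic on $\HH$ and continuous on $\HH\cup\R$. Suppose that $|F|\le C$ everywhere and $|F|\le C\delta$ on an interval $J\subset\R$. If $J$ subtends the angle $\pi\omega$ at $w\in\HH$, then $|F(w)|\le C\delta^\omega$.
\end{theorem}

\subsection{A three-interval lemma}

\begin{lemma}\label{lem:three}
Let $Y$ be $\HH\cup\R$, possibly with one point of $\HH$ removed. For each $w\in Y$, let $\phi_w$ be a $K$-quasiconformal homeomorphism of $\Chat$, and let $a(w)$ be a point outside $\phi_w(\HH)$. Assume the following.
\begin{enumerate}
\item The functions $a(w)$ and $\phi_w(z)$, for each fixed $z\in\overline\HH$, are finite and continuous in $w\in Y$, and holomorphic in the interior of $Y$.
\item On an open interval $J\subset\R$ we have $a(x)=\phi_x(\tau(x))$, where $\tau:J\to\R$ is continuous and injective.
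\end{enumerate}
Then $\tau$ is $\rho$-quasisymmetric near each point of $J$, where $\rho=(2C_K)^{12K}$. If $J=\R$, it is $\rho$-quasisymmetric on all of $\R$.
\end{lemma}

\begin{proof}
Let $J_1,J_2,J_3\subset J$ be consecutive compact intervals of equal length, listed in either direction. Both assertions follow if we show that $|\tau(J_2)|\le\rho|\tau(J_1)|$.

The hypotheses persist when $\phi_w$ and $\tau$ are replaced by $\phi_w\circ A$ and $A^{-1}\circ\tau$, where $A$ is an affine automorphism of $\HH$. So we may assume that $\tau$ vanishes at the common endpoint of $J_1$ and $J_2$, and that $|\tau(J_1)|=\varepsilon$ and $|\tau(J_2)|=1/\varepsilon$ for some $\varepsilon>0$. Since $\tau$ is monotone,
\begin{equation}\label{eq:ends}
 |\tau|\le\varepsilon\ \text{ on }J_1,\qquad |\tau|\ge1/\varepsilon\ \text{ on }J_3.
\end{equation}

Let $N_w$ be the M\"obius map taking $\phi_w(0),\phi_w(\infty),\phi_w(i)$ to $0,1,\infty$, and put
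\[
 F(w)=N_w(a(w)).
\]
Since $a(w)\ne\phi_w(i)$, this function is finite and continuous on $Y$ and holomorphic in its interior. Let $m(z)=z/(z-i)$. Then $G=N_w\circ\phi_w\circ m^{-1}$ fixes $0,1,\infty$, and $F(w)=G(m(\xi))$ with $\xi=\phi_w^{-1}(a(w))$. As $\xi\notin\HH$, we have $|\xi-i|\ge\max\{1,|\xi|\}$, so
\[
 |m(\xi)|\le\min\{1,|\xi|\},\qquad |1-m(\xi)|\le\min\{1,1/|\xi|\}.
\]
Apply Theorem~\ref{thm:distortion} to $G(z)$ and to $1-G(1-z)$. Since $\xi=\tau(w)$ for $w\in J$, \eqref{eq:ends} gives
\[
 |F|,\,|1-F|\le C_K\ \text{ on }Y,\quad
 |F|\le C_K\varepsilon^{1/K}\ \text{ on }J_1,\quad
 |1-F|\le C_K\varepsilon^{1/K}\ \text{ on }J_3.
\]
In particular $F$ extends holomorphically to all of $\HH$.

Let $w_0\in\HH$ be the apex of the equilateral triangle with base $J_2$. Both $J_1$ and $J_3$ subtend the angle $\pi/6$ at $w_0$. By Theorem~\ref{thm:two},
\[
 1\le|F(w_0)|+|1-F(w_0)|\le2C_K\,\varepsilon^{1/(6K)}.
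\]
Hence $|\tau(J_2)|/|\tau(J_1)|=\varepsilon^{-2}\le\rho$.
\end{proof}

\section{Geometry of the Zakeri curve}\label{sec:curve}

The following facts are the only dynamical input to Theorem~\ref{thm:main}. Part (a) is contained in the main theorem of \cite{Zha11}, which extends work of Douady, Herman, Zakeri and Shishikura. Part (b) is due to Zakeri \cite{Zak99}; see also the summary in \cite[Theorem~2.1]{WY23}.

\begin{theorem}\label{thm:input}\leavevmode
\begin{enumerate}
\item There is $K_0=K_0(\theta)$ such that every fixed Siegel disk of rotation number $\theta$ of a quadratic or cubic polynomial is bounded by a $K_0$-quasicircle through a critical point.
\item The set $\Gamma$ is a Jordan curve through $1$ that separates $0$ from $\infty$. The only critical point in $\overline{\Delta_c}$ is $1$ if $c\in E^*$, and is $c$ if $c\in I\setminus\{0\}$. The parameters for which both critical orbits are bounded form a compact subset of $\C^*$.
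\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:extension}(c), each $h_c$, $c\in X$, extends to a $K$-quasiconformal homeomorphism $H_c$ of $\Chat$, with $K=K_0^2$. We choose these extensions arbitrarily. We shall also use the identity
\begin{equation}\label{eq:symmetry}
 P_c(cz)=cP_{1/c}(z).
\end{equation}

\begin{lemma}\label{lem:family}
The map $(c,z)\mapsto h_c(z)$ is continuous on $X\times\overline\D$, and holomorphic in $c\in E^*$ for each $z\in\overline\D$.
\end{lemma}

\begin{proof}
The images of $0,1,\lambda$ under $H_c$ are the distinct points $0,1,P_c(1)$, which vary continuously with $c$. So the $H_c$ are equicontinuous when $c$ stays in a compact subset of $X$. Given $z\in\T$, choose $m_j\ge0$ with $\lambda^{m_j}\to z$. The holomorphic functions $c\mapsto P_c^{m_j}(1)=H_c(\lambda^{m_j})$ then converge to the finite limit $h_c(z)$, locally uniformly on $X$ in the spherical metric. Together with equicontinuity, this proves the lemma for $z\in\T$. The Poisson formula extends it to $z\in\overline\D$.
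\end{proof}

\begin{lemma}\label{lem:count}
For each $n\ge1$, at most one $c\in\Gamma$ satisfies $\alpha(c)=\lambda^{-n}$.
\end{lemma}

\begin{proof}
By \eqref{eq:symmetry}, the function
\[
 v_n(c)=P_c^n(c)=cP_{1/c}^n(1)
\]
is a polynomial in $c$, of degree $d$ say. Its zero at $0$ is simple: $v_n'(0)=Q^n(1)$ for $Q(z)=\lambda z(1-z/2)$, and the critical orbit of $Q$ lies on the boundary of its Siegel disk. For $c\in\overline I\setminus\{0\}$ we have $v_n(c)\in\partial\Delta_c$, so $v_n(c)\ne0$. Thus $v_n$ has $d-1$ zeros in $E^*$, counted with multiplicity. We shall show that the same holds for $v_n-1$. This suffices, since $\alpha(c)=\lambda^{-n}$ implies $v_n(c)=1$.

Deform $v_n$ into $v_n-1$ through the holomorphic functions
\[
 u_s(c)=v_n(c)-h_c(s),\qquad c\in E^*,\quad 0\le s\le1.
\]
By the argument principle, it is enough to show that their zeros stay in a compact subset of $E^*$. The polynomial $u_1$ has finitely many zeros, so we need only consider $s<1$. At a zero of $u_s$ both critical orbits are bounded, so the zeros stay away from $\infty$.

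Suppose that $u_{s_j}(c_j)=0$ with $s_j<1$, $s_j\to s$ and $c_j\to p\in\Gamma$. Then $h_p(s)=v_n(p)=h_p(\lambda^n\alpha(p))$, so $s=1$ and $\alpha(p)=\lambda^{-n}$. The points $z_j=h_{c_j}(\lambda^{-n}s_j)$ therefore tend to $p$. They lie in $\Delta_{c_j}$, so $z_j\ne c_j$, and they satisfy $P_{c_j}^n(z_j)=P_{c_j}^n(c_j)$. Hence
\[
 (z-c_j)^2(z-z_j)\quad\text{divides}\quad P_{c_j}^n(z)-P_{c_j}^n(c_j).
\]
In the limit, $P_p^n$ has local degree at least $3$ at $p$. But the points $P_p^k(p)=h_p(\lambda^{k-n})$, $0\le k\le n$, are distinct, and the first and last are the critical points $p$ and $1$. So $p$ is a simple critical point, the intermediate points are not critical, and the local degree is $2$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:angle}
The critical angle is a homeomorphism of $\Gamma$ onto $\T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:family} the graph of $\alpha$ is closed, so $\alpha$ is continuous. It is not equal to a constant $\zeta$ on any arc. Otherwise $c-h_c(\zeta)$ would vanish on a boundary arc of $E$, hence throughout $E^*$ by uniformization and Schwarz reflection, whereas $c\notin\overline{\Delta_c}$ there.

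Suppose that a continuous branch of $\arg\alpha$ takes the same value at both ends of an arc. Being nonconstant, it takes every value in some open interval at least twice. This contradicts Lemma~\ref{lem:count}, because the points $\lambda^{-n}$ are dense in $\T$. So $\alpha$ is locally injective, and is therefore a covering map. By Lemma~\ref{lem:count} it has one sheet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a M\"obius map $L$ of $\HH$ onto $\Chat\setminus\overline\D$ so that $f=\hat g\circ L$ satisfies $f(\infty)=1$. Let $M(z)=(z-i)/(z+i)$. Since $\alpha(1)=1=M(\infty)$, Lemma~\ref{lem:angle} shows that
\[
 \tau=M^{-1}\circ\alpha\circ f
\]
is a homeomorphism of $\R$. Apply Lemma~\ref{lem:three} with $a=f$ and $\phi_w=H_{f(w)}\circ M$, removing the point $f^{-1}(\infty)$. Its hypotheses hold by Lemma~\ref{lem:family} and because $c\notin\Delta_c$. Thus $\tau$ is $\rho$-quasisymmetric with $\rho=\rho(\theta)$, and $\alpha\circ\hat g|_\T=M\circ\tau\circ L^{-1}$ is quasisymmetric.

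By \eqref{eq:symmetry}, the map $c\mapsto1/c$ preserves $\Gamma$ and so exchanges $E$ and $I$. For $c\in\Gamma$ we have $h_{1/c}(z)=c^{-1}h_c(\alpha(c)z)$, since both sides uniformize $\Delta_{1/c}$ and fix $0$ and $1$. Setting $z=1/\alpha(c)$ gives
\begin{equation}\label{eq:inverse}
 \alpha(1/c)=1/\alpha(c).
\end{equation}
Now $f_-(z)=1/f(-z)$ maps the lower half-plane conformally onto $I$. From \eqref{eq:inverse} and $1/M(z)=M(-z)$ we get
\[
 f^{-1}\circ f_-(x)=\tau^{-1}(-\tau(-x)),\qquad x\in\R.
\]
This homeomorphism is increasing and quasisymmetric, with a constant depending only on $\theta$. Let $S$ be its quasiconformal extension to $\HH$. The map equal to $f\circ S$ on $\overline\HH$ and to $f_-$ on the lower half-plane is a homeomorphism of $\Chat$ that takes $\R\cup\{\infty\}$ onto $\Gamma$. By Theorem~\ref{thm:extension}(b) it is quasiconformal, with dilatation bounded in terms of $\theta$.
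\end{proof}

\section{Geometry of capture component boundaries}\label{sec:capture}

Capture components are disjoint from $\Gamma$ and are permuted by $c\mapsto1/c$, so it is enough to consider those in $E$. We use their topological description from \cite[Lemma~2.4, Theorem~3.4 and Corollary~3.5]{WY23}, as Fu and Su do. We do not use the quasiconformal regularity proved in Section~4 of that paper.

\begin{theorem}[Wang--Yang]\label{thm:WY}
A capture component $V\subset E$ is a Jordan domain in $\C$ whose boundary meets $\Gamma$ in at most one point. The least $\ell$ with $P_c^\ell(c)\in\Delta_c$, called the level of $V$, is the same for all $c\in V$. The map $c\mapsto h_c^{-1}(P_c^\ell(c))$ is a conformal isomorphism of $V$ onto $\D$.
\end{theorem}

\subsection{A finite graph in the parameter plane}

Fix $n\ge1$. Each capture component in $E$ of level at most $n$ contains a zero of the polynomial $v_n(c)=P_c^n(c)$. So there are finitely many of them, say $V_1,\dots,V_r$, and
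\begin{equation}\label{eq:union}
 V_1\cup\dots\cup V_r=\{c\in X:v_n(c)\in\Delta_c\}.
\end{equation}
Put $V_0=I$ and $\Sigma=\partial V_0\cup\dots\cup\partial V_r$. By Lemma~\ref{lem:family}, the function
\[
 \beta(c)=h_c^{-1}(v_n(c))
\]
is defined and continuous on $\Sigma\cup V_1\cup\dots\cup V_r$.

\begin{lemma}\label{lem:graph}
The map $\beta$ restricts to an orientation-preserving homeomorphism $\partial V_i\to\T$ for each $i$. Any two of the curves $\partial V_i$ have finitely many points in common.
\end{lemma}

\begin{proof}
For $i\ge1$, the first assertion holds because $\beta$ maps the Jordan domain $V_i$ conformally onto $\D$. On $\partial V_0=\Gamma$ we have $\beta=\lambda^n\alpha$. As $s$ decreases from $1$ to $0$, the maps $c\mapsto h_c(s\alpha(c))/h_c(s)$ deform the inclusion $\Gamma\to\C^*$ into $\alpha$ within $\C^*$. So the homeomorphism $\alpha$ has degree $+1$.

Suppose that $\partial V_i\cap\partial V_j$ is infinite for some $i\ne j$. By Theorem~\ref{thm:WY} we have $i,j\ge1$, and there are three common boundary points in $E^*$. Join them to the center of $V_i$ and to the center of $V_j$ along preimages of radii under $\beta$. These arcs cut the sphere into three Jordan domains, each of which meets both $V_i$ and $V_j$. One of the three, $W$, contains neither $\infty$ nor the connected set $\overline I$. Thus $\overline W\subset E^*$.

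For $c\in\partial W$ and $m\ge n$, both $P_c^m(1)$ and $P_c^m(c)$ lie in $\overline{\Delta_c}$. By the maximum principle, these functions of $c$ are uniformly bounded on $W$. Where all critical orbits form normal families, membership of a marked critical point in the Julia set is locally constant \cite[Theorem~4.2]{McM94}. But the critical point $c$ is in the Fatou set for $c\in W\cap V_i$, and in the Julia set for $c\in W\cap\partial V_i$. Both sets are nonempty, which contradicts the connectedness of $W$.
\end{proof}

\subsection{Straightening the graph near a point}

\begin{proof}[Proof of Theorem~\ref{thm:capture}]
Let $\mathcal C\subset E$ be a capture component, let $n$ be its level, and fix $p\in\partial\mathcal C$. We construct a quasiconformal chart at $p$ in which $\Sigma$ is a union of rays.

\medskip\noindent\textbf{Step 1. Divide a neighborhood into sectors.}
Let $M_p:\HH\to\D$ be a M\"obius isomorphism with $M_p(0)=\beta(p)$, and put $b=M_p^{-1}\circ\beta$. Suppose that $k$ of the curves $\partial V_i$ pass through $p$. Since $\Sigma$ is a finite graph by Lemma~\ref{lem:graph}, it meets a suitable small closed Jordan neighborhood of $p$ in $2k$ arcs $\gamma_j$ that join $p$ to the boundary and are otherwise disjoint. We may assume that $b$ is finite, hence real, on these arcs. Number them counterclockwise modulo $2k$, and let $S_j$ be the sector from $\gamma_j$ to $\gamma_{j+1}$. It is a Jordan domain.

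Each arc lies on exactly one curve $\partial V_i$. So one of the two adjacent sectors lies in $V_i$, and the other meets none of $V_0,\dots,V_r$. The two kinds of sectors alternate, and we let the even ones be those contained in some $V_i$. By Lemma~\ref{lem:graph}, the function $(-1)^jb$ then increases strictly from $0$ as we move away from $p$ along $\gamma_j$. Choose conformal isomorphisms $f_j:\HH\to S_j$ with $f_j(0)=p$. They send small positive numbers to $\gamma_j$ and small negative numbers to $\gamma_{j+1}$. Hence
\[
 \tau_j=(-1)^j\,b\circ f_j
\]
is strictly increasing near $0\in\R$.

\medskip\noindent\textbf{Step 2. Show that each $\tau_j$ is quasisymmetric near $0$.}
If $S_j\subset V_i$ with $i\ge1$, then $b\circ f_j$ maps $\HH$ conformally into $\HH$, and it extends conformally across $0$ by reflection.

If $S_j\subset I$, take a conformal isomorphism $\psi:\HH\to I$ with $\psi(0)=p$, and write $\tau_j=(b\circ\psi)\circ(\psi^{-1}\circ f_j)$. The first factor is quasisymmetric near $0$ by Theorem~\ref{thm:main} and \eqref{eq:inverse}. The second extends conformally across $0$ by reflection.

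If $j$ is odd, then $\overline{S_j}\subset X$, and $v_n(c)\notin\Delta_c$ on $\overline{S_j}$ by \eqref{eq:union}. So Lemma~\ref{lem:three} applies with $a=v_n\circ f_j$, $\phi_w=H_{f_j(w)}\circ M_p$ and $\tau=b\circ f_j$.

\medskip\noindent\textbf{Step 3. Sew the sectors.}
By Theorem~\ref{thm:extension}(a), there are quasiconformal self-maps $T_j$ of $\HH$ whose boundary values agree with $\tau_j$ near $0$. Near $p$, define
\[
 \chi=e^{\pi ij/k}\,\bigl(T_j\circ f_j^{-1}\bigr)^{1/k}\quad\text{on }\overline{S_j},
\]
taking the root with argument in $[0,\pi/k]$. On $\gamma_j$, the two definitions both give $e^{\pi ij/k}|b|^{1/k}$. So $\chi$ is a homeomorphism from a neighborhood of $p$ onto a neighborhood of $0$, and it takes the arcs $\gamma_j$ into distinct rays. By Theorem~\ref{thm:extension}(b), $\chi^{-1}$ is quasiconformal.

Thus, near $p$, the curve $\partial\mathcal C$ is a quasiconformal image of two segments meeting at a nonzero angle. Quasiconformal maps are locally quasisymmetric, so every subarc of $\partial\mathcal C$ near $p$ has diameter at most a constant times the distance between its endpoints. By compactness, the Jordan curve $\partial\mathcal C$ has bounded turning. It is therefore a quasicircle by Ahlfors' criterion \cite{Ahl63}.
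\end{proof}

\end{document}
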